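# A direct variational proof of existence for mean-field games with optimal switching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gomes and Patrizi constructed solutions of a stationary first-order mean-field game with optimal switching by penalization and continuation. We obtain a solution by minimizing one convex functional. The switching currents are its Lagrange multipliers, and a single competitor gives $u\in W^{2,2}$.

Their theorem also asserts that the density is in $W^{1,2}$, but their argument for this has a gap. We prove the assertion in full for power couplings. For the logarithmic coupling we prove it in dimension at most two, and in every dimension for a class of switching costs that includes all constant costs. In the remaining logarithmic case we prove every other assertion, and we show that the square root of the density is in $W^{1,2}$.

## 1. The problem and the results

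On the torus $\mathbb T^N$, for $i=1,\dots,d$, consider

$$\max\Big(H^i(Du^i,x)+u^i-g(\theta^i),\ \max_{j}\,(u^i-u^j-\psi^{ij})\Big)=0,\tag{1}$$

$$-\operatorname{div}\big(\theta^iH^i_p(Du^i,x)\big)+\theta^i+\sum_{j\ne i}(\nu^{ij}-\nu^{ji})=1.\tag{2}$$

A *solution* satisfies (1) almost everywhere and (2) in distributions. Each $\nu^{ij}$ must be a finite nonnegative measure supported in the contact set
$$\Gamma^{ij}=\{u^i-u^j=\psi^{ij}\}.$$

Write $\langle p\rangle=(1+|p|^2)^{1/2}$. Throughout, $\psi^{ij}>0$ and $H^i\ge0$ are smooth, and for some $\gamma>0$,

$$\gamma I\le H^i_{pp}\le CI,\qquad |H^i_{px}|\le C\langle p\rangle,\qquad |H^i_{xx}|\le C\langle p\rangle^2.\tag{3}$$

The coupling is of one of two types.

* **(L)** $g(\theta)=\log\theta$. In this case we set $\alpha=0$.
* **(P)** $g(\theta)=\theta^\alpha$, with $0<\alpha\le1$ and $2+2/\alpha>N$. In addition, for all $i$ and $x$,
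$$H^i_{px}(0,x)=0,\qquad H^i_x(0,x)\cdot H^i_p(0,x)=0,\qquad H^i(0,x)<1.\tag{4}$$

The hypotheses of [GP, Theorem 1.1] imply these. In the power case, that theorem also requires $\alpha<2/N$ and a further restriction on $\alpha$, its Assumption 7.

### Previous work

Gomes and Patrizi [GP, Theorem 1.1] state that there is a solution with $u$ Hölder continuous, $u\in W^{2,2}$ and $\theta\in W^{1,2}$. They penalize the constraints and derive a priori estimates of all orders. They then invert the linearized system, apply the continuation method, and remove the penalty. I know of no other proof.

Related work includes variational methods for first-order games without switching [C], monotone operator methods [FGU], and games of optimal stopping and impulse control with diffusion [B1, B2]. As far as I know, none of these gives the theorem.

One step of [GP] is not justified. Propositions 4.1 and 4.3 there deduce a $W^{1,2}$ bound on $\theta$ from
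$$\int\theta\le C,\qquad \theta\ge c>0,\qquad \int\theta^{\alpha-1}|D\theta|^2\le C.$$
For $\alpha<1$, removing the weight requires an upper bound on $\theta$. For example, if $N\ge3$, a positive function equal to $|x|^{-(N-2)/2}$ near $0$ and smooth elsewhere satisfies all three bounds but is not in $W^{1,2}$. The upper bound in [GP, Lemma 5.1] depends on the penalty parameter. What the uniform estimates of [GP] give is $\theta^{(1+\alpha)/2}\in W^{1,2}$.

### What is new

**Theorem 1.** *Assume (L) or (P). Then (1)–(2) has a solution with $u^i\in W^{2,2}\cap C^{0,\beta}$ for some $\beta\in(0,1)$. Moreover,*
$$H^i(Du^i,x)+u^i=g(\theta^i)\ \text{ a.e.},\qquad\theta^i\ge c>0,$$
$$(\theta^i)^{(1+\alpha)/2}\in W^{1,2},\qquad \theta^i|D^2u^i|^2\in L^1 .$$

The four steps of Section 2 prove this and replace the whole construction in [GP]. They use no approximating system, continuation argument or elliptic regularity theory.

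The second theorem addresses the gap. It uses the following condition on the costs.

* **(C)** Whenever $x_0\in\mathbb T^N$ and $z\in\mathbb R^d$ satisfy $z^i-z^j\le\psi^{ij}(x_0)$ for all $i,j$, there is a smooth $\mathbb R^d$-valued function $w$ near $x_0$ with the following property. For every *tight* pair, meaning $z^i-z^j=\psi^{ij}(x_0)$, we have $w^i-w^j=\psi^{ij}$ near $x_0$.

Condition (C) holds for constant costs. More generally, it holds for $\psi^{ij}=c^{ij}\eta(x)$, with $w=z\,\eta/\eta(x_0)$. It also holds for all costs if $d\le2$, and for $d=3$ under the strict triangle inequality $\psi^{ik}<\psi^{ij}+\psi^{jk}$. In these last two cases the tight pairs form a forest, and one defines $w$ along its edges.

**Theorem 2.** *The solution constructed for Theorem 1 has $\theta^i\in W^{1,2}$ for all $i$ in each of these cases:*

* *(a) (P) holds;*
* *(b) (L) and (C) hold;*
* *(c) (L) holds and $N\le2$.*

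**Scope.** Theorems 1 and 2 prove the power case of [GP, Theorem 1.1] in full, under weaker hypotheses. They prove the logarithmic case in full under (b) or (c), which includes the model example of [GP].

I fall short of the printed statement in one respect. If $g=\log$, $N\ge3$ and (C) fails, I obtain $\sqrt{\theta^i}\in W^{1,2}$ but not $\theta^i\in W^{1,2}$. This case requires $d\ge3$ and nonconstant costs. The argument of [GP] does not establish the stronger assertion there either, and I do not know whether it is true.

### Conventions

Integrals are over $\mathbb T^N$. We often omit the index $i$, and an unmarked $\sum$ is a sum over $i$. We write $a\simeq b$ for $ca\le b\le Ca$. By (3),
$$1+H\simeq\langle p\rangle^2,\qquad |H_p|\le C\langle p\rangle,\qquad |H_x|\le C\langle p\rangle^2 .$$
Put $\chi=1+1/N$, so that $W^{1,2}\subset L^{2\chi}$.

We use two standard facts about Sobolev functions. First, $Dv=0$ a.e. on $\{v=0\}$. Second, a $C^1$ function of Sobolev functions is in $W^{1,q}$ if it and its chain-rule gradient are in $L^q$.

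## 2. Proof of Theorem 1

Define $G$ and an exponent $r>N$ by
$$\text{(L):}\quad G(s)=e^s,\quad r=N+2;\qquad\quad\text{(P):}\quad G(s)=\tfrac{\alpha}{1+\alpha}\,\max(s,0)^{1+1/\alpha},\quad r=2+\tfrac2\alpha .$$
Then $G$ is convex and nondecreasing, and $G'=g^{-1}$ on the range of $g$. The space $X=W^{1,r}(\mathbb T^N)^d$ embeds in $C^{0,1-N/r}$. For $v\in X$ put
$$s^i[v]=H^i(Dv^i,x)+v^i,\qquad J(v)=\sum\int\big(G(s^i[v])-v^i\big)\in(-\infty,\infty].$$
We minimize the convex functional $J$ over the closed convex set
$$K=\{v\in X:\ v^i-v^j\le\psi^{ij}\text{ for all }i\ne j\}.$$
Such functionals go back to Lasry and Lions [LL] and, in the exponential case, to Evans [E].

### Step 1. A minimizer exists

We have $0\in K$ and $J(0)<\infty$. With $s=s[v]$, the integrand equals $G(s)-s+H$, and
$$G(s)-s\ge c|s|+c\max(s,0)^{r/2}-C.$$
On $\{J\le J(0)\}$, therefore, $s$, $H$ and $v=s-H$ are bounded in $L^1$, and $\max(s,0)$ is bounded in $L^{r/2}$. Since $|Dv|^2\le C(1+\max(s,0)+|v|)$, Poincaré's inequality gives
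$$\|Dv\|_r^2\le C+C\|v\|_{r/2}\le C+C\|Dv\|_r .$$
So this sublevel set is bounded in $X$. By Fatou's lemma and convexity, $J$ is weakly lower semicontinuous. Hence it has a minimizer $u$ on $K$.

### Step 2. The density is bounded below

In case (P), fix $0<\kappa<1-\max_{i,x}H^i(0,x)$. We claim that $u^i\ge\kappa$.

Let $w^i=\max(\kappa-u^i,0)$. Then $u+w=(\max(u^i,\kappa))_i$ lies in $K$, because $\psi^{ij}>0$. Put $\rho^i=G'(H^i(0,x)+\kappa)<1$. By (4),
$$\operatorname{div}\big(\rho^iH^i_p(0,x)\big)=0.$$
On $\{w^i>0\}$, apply the tangent inequality for the convex integrand at $(v,Dv)=(\kappa,0)$. This gives
$$0\ge J(u)-J(u+w)\ge\sum\int\big((1-\rho)w-\rho H_p(0,x)\cdot Dw\big)=\sum\int(1-\rho)w.$$
Thus $w=0$, as claimed.

In both cases we can now choose $a<\min_{i,x}u^i$ so that $G'$ and $G''$ are smooth, positive and nondecreasing on $[a,\infty)$. In case (L) this needs only the boundedness of $u$. Set
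$$s^i=s^i[u]\ge u^i>a,\qquad\theta^i=G'(s^i)\ge G'(a)>0 .$$
Then $g(\theta^i)=H^i(Du^i,x)+u^i$. Since $u\in K$, equation (1) holds. Since $u$ is bounded, we also have
$$\text{(P):}\ \ \theta\simeq\langle Du\rangle^{r-2},\ \ G''(s)\simeq\frac{\theta}{\langle Du\rangle^{2}};\qquad\text{(L):}\ \ ce^{c|Du|^2}\le\theta=G''(s)\le Ce^{C|Du|^2}.\tag{5}$$

### Step 3. One competitor gives second derivatives

Comparison with translates is a classical device; see [PS, GM] for mean-field games. Here we average two translates and shrink the result slightly. The shrinking restores the constraints and also compensates for the $x$-dependence of $H$.

For small $h\in\mathbb R^N$, write
$$f_\pm=f(\cdot\pm h),\qquad\bar f=\tfrac12(f_++f_-),\qquad\delta=\tfrac12(Du_+-Du_-).$$
By (3) and Young's inequality, the function $\varphi(\tau)=H(D\bar u+\tau\delta,\,x+\tau h)$ satisfies, for $|\tau|\le1$,
$$\varphi''\ge\tfrac\gamma2|\delta|^2-C|h|^2\langle D\bar u+\tau\delta\rangle^2\ge\tfrac\gamma4|\delta|^2-C|h|^2\big(1+H(D\bar u,x)\big).$$
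We have $\frac12(\varphi(1)+\varphi(-1))\ge\varphi(0)+\frac12\min\varphi''$. Also $\overline{\psi^{ij}}=\psi^{ij}+O(|h|^2)$ and $\min\psi^{ij}>0$. So, for $t=M|h|^2$ with $M$ a large constant,
$$\bar s\ge(1-t)H(D\bar u,x)+\bar u+\tfrac\gamma8|\delta|^2-t,\qquad\overline{\psi^{ij}}\le(1+t)\psi^{ij}.\tag{6}$$

Let $B=1+\max_{i,x}H^i(0,x)+\|u\|_\infty$, and define
$$v^i=(1-t)\bar u^i-Bt.$$
Then $v^i-v^j\le(1-t^2)\psi^{ij}$, so $v\in K$. For small $h$, convexity of $H$ and (6) give
$$a\le v\le s[v]\le(1-t)H(D\bar u,x)+tH(0,x)+v\le\bar s-\tfrac\gamma8|\delta|^2 .$$
Now $\int G(s)=\int\overline{G(s)}$ and $\int(u-v)=O(|h|^2)$. Hence $J(u)\le J(v)$ implies
$$\sum\int\Big(\overline{G(s)}-G\big(\bar s-\tfrac\gamma8|\delta|^2\big)\Big)\le C|h|^2 .$$
Add and subtract $G(\bar s)$, and use the monotonicity of $G'$ and $G''$:
$$\sum\int\Big(G''\big(\min(s_+,s_-)\big)\,|s_+-s_-|^2+\gamma\,G'\big(\bar s-\tfrac\gamma8|\delta|^2\big)\,|\delta|^2\Big)\le C|h|^2 .\tag{7}$$

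Both weights are bounded below by positive constants. So the difference quotients of $s$ and $Du$ are bounded in $L^2$, which gives $s\in W^{1,2}$ and $u\in W^{2,2}$.

Divide (7) by $|h|^2$ and let $h\to0$ along each coordinate axis, passing to a.e. convergent subsequences. Fatou's lemma gives
$$\int\big(G''(s)|Ds|^2+\theta|D^2u|^2\big)<\infty.\tag{8}$$
The square of $\theta^{(1+\alpha)/2}$ is a constant multiple of $G(s)$. The square of its gradient is a constant multiple of $G''(s)|Ds|^2$. Thus $\theta^{(1+\alpha)/2}\in W^{1,2}$, and in particular $\theta\in L^\chi$.

### Step 4. The currents are Lagrange multipliers

We use the standard separation argument (compare [Lu, §8.3]). Let $\mathcal A$ be the set of $(z,\tau)\in C(\mathbb T^N)^{d(d-1)}\times\mathbb R$ for which some $v\in X$ satisfies
$$v^i-v^j-\psi^{ij}<z^{ij}\ \text{ on }\mathbb T^N\quad(i\ne j),\qquad J(v)-J(u)<\tau .$$
This set is open and convex. It omits the origin because $u$ is a minimizer. By the Hahn–Banach and Riesz theorems, there are finite measures $\nu^{ij}$ and a number $\mu$ such that
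$$\sum_{i\ne j}\int z^{ij}\,d\nu^{ij}+\mu\tau>0\quad\text{on }\mathcal A.$$
Taking $v=u$ shows that $\mathcal A$ contains every $(z,\tau)$ with positive entries, so $\nu^{ij}\ge0$. Taking $v=0$ shows that $(0,\tau)\in\mathcal A$ for large $\tau$, so $\mu>0$. Normalize $\mu=1$. Then
$$J(v)+\sum_{i\ne j}\int(v^i-v^j-\psi^{ij})\,d\nu^{ij}\ge J(u)\qquad\text{for all }v\in X.\tag{9}$$
With $v=u$, this shows that $\nu^{ij}$ is supported in $\Gamma^{ij}$ and that equality holds in (9).

So $u$ minimizes the left side of (9) over all of $X$. Take $v=u+\tau\phi$ with $\phi$ smooth. For $|\tau|\le1$, the $\tau$-derivative of $G(s[v])$ is bounded by
$$C\langle Du\rangle\, G'(s+C\langle Du\rangle).$$
By (5), this is at most $C\langle Du\rangle^r$ in case (P) and at most $C\theta^\chi$ in case (L). Both are integrable, so we may differentiate at $\tau=0$:
$$\sum\int\big(\theta H_p\cdot D\phi+(\theta-1)\phi\big)+\sum_{i\ne j}\int(\phi^i-\phi^j)\,d\nu^{ij}=0 .$$
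This is (2). ∎

## 3. Proof of Theorem 2

We must increase the weights in (8). In cases (a) and (b) we test (2) with the divergence of a nonlinear function of the gradient, as in Evans [E], and perform finitely many steps of Moser's iteration. The currents are eliminated by summing over modes that are in contact.

### 3.1 Preliminaries

Write $p=Du$, $U=D^2u$ and $m=\theta H_p(p,x)$. The derivatives in a unit direction $\xi$ are
$$s_\xi=H_p\cdot U\xi+(H_x+p)\cdot\xi,\qquad m_\xi=G''(s)s_\xi H_p+\theta(H_{pp}U\xi+H_{px}\xi).\tag{10}$$
Substituting the first formula into $m_\xi\cdot U\xi$ and using Young's inequality gives
$$m_\xi\cdot U\xi\ge\tfrac12G''(s)s_\xi^2+\tfrac\gamma2\theta|U\xi|^2-C\big(G''(s)\langle p\rangle^4+\theta\langle p\rangle^2\big).\tag{11}$$
From (5) and (10) we also get $|Ds|\le C\langle p\rangle(|U|+\langle p\rangle)$ and
$$\text{(P):}\ \ |Dm|+|D\theta|\le C\theta(|U|+\langle p\rangle);\qquad\text{(L):}\ \ |Dm|\le C\theta\langle p\rangle(|Ds|+|U|+1).\tag{12}$$
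In both cases $\theta\langle p\rangle^2\in L^1$, so (8) gives $m\in W^{1,1}$. Put
$$f^i=\operatorname{div}m^i-\theta^i+1\in L^1 .$$

**Clusters.** At a point $x$, join $i$ to $j$ if $x\in\Gamma^{ij}\cup\Gamma^{ji}$. Call the connected components of this graph *clusters*. For a.e. $x$ and every cluster $I$ at $x$,
$$\sum_{i\in I}f^i=0,\qquad |p^i-p^j|+|U^i-U^j|\le C\quad(i,j\in I).\tag{13}$$
For the first claim, fix $I\subset\{1,\dots,d\}$ and sum (2) over $i\in I$. The currents inside $I$ cancel. The others vanish on the open set where no edge leaves $I$. For the second claim, the first and second derivatives of $u^i-u^j-\psi^{ij}$ vanish a.e. on $\Gamma^{ij}$, and we add these relations along a path.

**Integration by parts.** Let $Y\in W^{1,2}$ be a vector field with $(|Dm|+\theta|U|)|DY|\in L^1$. Then
$$\int\operatorname{tr}(Dm\,DY)=\int\operatorname{div}m\,\operatorname{div}Y.\tag{14}$$
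Indeed, this identity holds for any two smooth periodic fields, and hence for any two $W^{1,2}$ fields. Apply it to $Y$ and $\zeta(p/n)m$, where $\zeta\in C_c^\infty(\mathbb R^N)$ equals $1$ near $0$. The latter field is in $W^{1,2}$, because it is a Lipschitz function of $(p,u,x)$. Its gradient is bounded by $C(|Dm|+\theta|U|)$ and tends to $Dm$ a.e. as $n\to\infty$. Dominated convergence gives (14).

We will use fields with $DY=SV$, where $S$ and $V$ are symmetric and $S\ge0$. At each point, let $\xi$ run over an orthonormal eigenbasis of $S$, with eigenvalues $\sigma_\xi$. Then
$$\operatorname{tr}(Dm\,DY)=\sum_\xi\sigma_\xi\,m_\xi\cdot V\xi,\qquad\operatorname{div}Y=\sum_\xi\sigma_\xi\,\xi\cdot V\xi.\tag{15}$$

### 3.2 Case (a)

Suppose that $p^i\in L^k$ for all $i$, where $k\ge r$. This holds for $k=r$. For $\varepsilon>0$ put
$$\omega(p)=\big(\varepsilon+\langle p\rangle^{r-k}\big)^{-1},\qquad\Phi(p)=\omega(p)p,\qquad Y^i=\Phi(p^i).$$
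Constants below may depend on $k$ but not on $\varepsilon$. The weight $\omega$ is bounded, radial and nondecreasing in $|p|$. It satisfies $|D^l\omega|\le C\omega\langle p\rangle^{-l}$ for $l=1,2$. Hence $D\Phi$ is symmetric, and
$$\omega I\le D\Phi\le C\omega I,\qquad|D^2\Phi|\le C\omega/\langle p\rangle .$$
Also, the values of $\omega$ at points a bounded distance apart are comparable.

For $i,j$ in the same cluster, (13) therefore gives
$$|\operatorname{div}Y^i-\operatorname{div}Y^j|\le C\omega(p^i)\big(1+|U^i|/\langle p^i\rangle\big).$$
Fix one index $j$ in each cluster $I$. By (13),
$$\sum_{i\in I}f^i\operatorname{div}Y^i=\sum_{i\in I}f^i\,(\operatorname{div}Y^i-\operatorname{div}Y^j).$$
Moreover $|f|\le C\theta(|U|+\langle p\rangle)$ and $|(\theta-1)\operatorname{div}Y|\le C\omega\theta|U|$. Together these give
$$\sum\operatorname{div}m\,\operatorname{div}Y\le C\sum\omega\theta\Big(\frac{|U|^2}{\langle p\rangle}+\langle p\rangle\Big).$$
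On the other hand, (5), (11) and (15) give
$$\operatorname{tr}(Dm\,DY)\ge c\,\omega\theta|U|^2-C\omega\theta\langle p\rangle^2.$$
Since $\omega$ is bounded, (8) and (12) allow us to apply (14). We obtain
$$\sum\int\omega\theta|U|^2\le C_1\sum\int\omega\theta\Big(\frac{|U|^2}{\langle p\rangle}+\langle p\rangle^2\Big),$$
with all integrals finite.

On $\{\langle p\rangle\ge2C_1\}$, absorb the first term on the right into the left side. On the complement $\omega\le C$, so (8) bounds that term. Letting $\varepsilon\to0$ and using (5), we get
$$\sum\int\langle p\rangle^{k-2}|U|^2\le C+C\sum\int\langle p\rangle^k<\infty.\tag{16}$$
Thus $\langle p\rangle^{k/2}\in W^{1,2}$, and so $p\in L^{\chi k}$. By induction, both sides of (16) are finite for every $k$. By (5) and (12), $\theta\in W^{1,2}$. ∎

### 3.3 Case (b)

Apply (C) at each $x_0$ with $z=u(x_0)$. Shrink the neighbourhood of $x_0$ so that it meets only those closed sets $\Gamma^{ij}$ that contain $x_0$. A partition of unity then gives a smooth $w$ on $\mathbb T^N$ with $w^i-w^j=\psi^{ij}$ on $\Gamma^{ij}$.

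Put $q^i=D(u^i-w^i)$. For $\lambda,\varepsilon>0$ define
$$\omega(q)=\big(e^{-\lambda|q|^2}+\varepsilon\langle q\rangle\big)^{-1},\qquad Y^i=\omega(q^i)q^i .$$
Then $DY=SV$, where $V=U-D^2w$ and
$$S=\omega I+\omega^2\Big(2\lambda e^{-\lambda|q|^2}-\frac{\varepsilon}{\langle q\rangle}\Big)\,q\otimes q .$$
Since $\varepsilon\omega\langle q\rangle\le1$ and $\omega e^{-\lambda|q|^2}\le1$, we have
$$0\le S\le(1+2\lambda|q|^2)e^{\lambda|q|^2}I,\qquad|S|\le C_{\varepsilon,\lambda}/\langle q\rangle .$$
The last bound, together with (8) and (12), allows us to apply (14).

Almost everywhere on $\Gamma^{ij}$ we have $q^i=q^j$, hence $Y^i=Y^j$ and $DY^i=DY^j$. So $\sum f\operatorname{div}Y=0$ a.e. by (13), and (14) becomes
$$\sum_i\int\sum_\xi\sigma_\xi\,\big(m_\xi-(\theta-1)\xi\big)\cdot V\xi=0 .$$
By (10), (11) and Young's inequality,
$$\big(m_\xi-(\theta-1)\xi\big)\cdot V\xi\ge c\,\theta\,(s_\xi^2+|U\xi|^2)-C\theta\langle p\rangle^4 .$$
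With $W_\lambda=\theta e^{\lambda|q|^2}$, it follows that
$$\sum\int\theta\big(SDs\cdot Ds+\operatorname{tr}(USU)\big)\le C_\lambda\sum\int W_\lambda\langle p\rangle^6 .$$
As $\varepsilon\to0$, $S$ tends to $e^{\lambda|q|^2}(I+2\lambda\,q\otimes q)$. Fatou's lemma gives
$$\sum\int W_\lambda\big(|Ds|^2+|Uq|^2\big)\le C_\lambda\sum\int W_\lambda\langle p\rangle^6 .\tag{17}$$
We have $D\log W_\lambda=Ds+2\lambda Vq$. So if the right side of (17) is finite, then $\sqrt{W_\lambda}\in W^{1,2}$, and hence $W_\lambda\in L^\chi$.

By (5), there is $\eta>0$ with $e^{\eta|q|^2}\langle p\rangle^6\le C\theta^{\chi-1}$. Therefore
$$W_{\lambda+\eta}\langle p\rangle^6\le CW_\lambda^\chi\qquad\text{for all }\lambda\ge0 .$$
Starting from $W_0=\theta\in L^\chi$, induction shows that both sides of (17) are finite for $\lambda=\eta,2\eta,\dots$. For large $\lambda$, (5) gives $\theta^2\le CW_\lambda$. Hence $\theta$ and $D\theta=\theta Ds$ are in $L^2$. ∎

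### 3.4 Case (c)

If $N=1$, then $\sqrt\theta\in W^{1,2}\subset L^\infty$, so $\theta\in W^{1,2}$.

For $N=2$ we use Bernstein's classical determinant identity. Since $\sqrt\theta\in W^{1,2}$, every power of $\theta$ is integrable. By (5), $e^{\lambda|p|^2}\in L^1$ for all $\lambda$.

By (10),
$$f^j=\theta^j\big(\operatorname{tr}(A^jU^j)+O(\langle p^j\rangle^3)\big),\qquad A^j=H^j_{pp}+H^j_p\otimes H^j_p .$$
Fix $i$, and let $A$ be the average of the $A^j$ over the cluster of $i$, with weights $\theta^j$. For $p=p^i$ and $U=U^i$, (13) gives
$$\gamma I\le A\le C\langle p\rangle^2I,\qquad|\operatorname{tr}(AU)|\le C\langle p\rangle^3 .$$
For these symmetric $2\times2$ matrices,
$$\gamma^2|U|^2\le\operatorname{tr}(AUAU)=(\operatorname{tr}AU)^2-2\det A\,\det U .$$
Dividing by $2\det A$ yields
$$c\langle p\rangle^{-4}|U|^2\le C\langle p\rangle^6-\det U.\tag{18}$$

For every bounded smooth $\omega$ we have $\int\omega(Du)\det D^2u=0$. For smooth periodic $u$ this is Stokes' theorem, since the form $\omega\,dp_1\wedge dp_2$ is exact on $\mathbb R^2$. It extends to $u\in W^{2,2}$ by approximation.

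Multiply (18) by $\omega=(\varepsilon+e^{-\lambda|p|^2})^{-1}$, integrate, and let $\varepsilon\to0$. This gives
$$\int e^{\lambda|p|^2}\langle p\rangle^{-4}|U|^2<\infty\qquad\text{for every }\lambda>0.$$
Since $|D\theta|\le C\theta\langle p\rangle(|U|+\langle p\rangle)$, (5) gives $\theta\in W^{1,2}$. ∎
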